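# Packing the $r$-index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $r$-index counts and locates the occurrences of a pattern in $O(r)$ words, where $r$ is the number of runs in the Burrows–Wheeler Transform of the text. Optimal query times have so far required more space, except when the alphabet is small and the pattern is read one character at a time. We determine which of the optimal bounds are attainable in $O(r)$ words. Starting from Bannai, Gagie and I's form of the Toehold Lemma, we show how to locate all $occ$ occurrences of a packed pattern of length $m$ in $O(\lceil m\log\sigma/w\rceil+occ)$ worst-case time, for every alphabet size $\sigma$ and word size $w$. We then show how to count in $O(m)$ time over every alphabet, and in $O(m\log\sigma/w)$ time once $m$ exceeds a fixed polynomial in $w$. Finally, we prove that the last bound cannot hold for all $m$: in $O(r)$ words, counting the occurrences of a pattern that fits in one word can require $\Omega(\sqrt{\log\log n})$ time on a text of length $n$.

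## 1 Introduction

A database of genomes from one species can be very long and still have few runs in its Burrows–Wheeler Transform (BWT). An index whose size is proportional to the number $r$ of runs can therefore fit in memory when the database does not. Such indexes process a read one character at a time, however, although a machine word holds dozens of nucleotides. If $\tau$ characters fit in a word, then reading a pattern of length $m$ and writing down its $occ$ occurrences takes only $O(\lceil m/\tau\rceil+occ)$ time. It is natural to ask whether $O(r)$ words are enough to search that quickly.

Gagie, Navarro and Prezza's $r$-index [11] takes $O(r)$ words and spends doubly logarithmic time per character and per occurrence. They reached $O(m)$ time for counting and $O(m+occ)$ for locating with $O(r\log\log_w(\sigma+n/r))$ words. To replace $m$ by $\lceil m/\tau\rceil$ they multiplied the space by about $\tau$. Nishimoto and Tabei [19] kept the space at $O(r)$ words, with $O(m\log\log_w\sigma)$ time for counting and constant additional time per occurrence. To our knowledge these are the best bounds in $O(r)$ words. They leave open optimal time for large alphabets, and optimal packed time even for DNA. Backward search faces an obstacle in each case: rank queries on large alphabets cannot take constant time [3], and grouping $\tau$ characters into one can multiply the number of runs by $\tau$.

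We avoid both obstacles by means of the Toehold Lemma. Policriti and Prezza [22] showed that samples at the ends of runs let a backward search keep track of one occurrence. Bannai, Gagie and I [1] observed that we can track the lexicographically *first* occurrence, which at each step either moves one position left or jumps to the first character of a run. This occurrence is determined by the pattern alone. We can therefore find the target of a jump by hashing, without knowing the current BWT interval, and we can skip jumps whose outcome a later jump would overwrite.

Searching among sampled positions instead of using rank queries is also the idea behind suffixient sets [5, 8], which need a separate structure for random access to the text. Deng et al. [7] and Hong et al. [13] accelerate FM-indexes by working on a parse. Our choice of positions adapts minimizers [23], local-extremum chunking [4] and Kempa and Kociumaka's synchronizing sets [16, 17], including their separate treatment of periodic substrings.

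In Section 2 we restate the Toehold Lemma and collect our tools. In Section 3 we show how to read the text $\tau$ characters at a time, starting from any of $O(r)$ chosen positions. In Section 4 we use this to locate in $O(\lceil m/\tau\rceil+occ)$ time. In Section 5 we count in $O(m)$ time, and in $O(m/\tau)$ time for long patterns, and prove that $O(\lceil m/\tau\rceil)$ time for all patterns is impossible. Thus exactly three of the four optimal bounds in [11] can be achieved in $O(r)$ words. Our queries are deterministic and never err. We have not optimized the constants or the construction time.

## 2 Preliminaries

In this section we fix our notation, prove the Toehold Lemma in the form we need, and review some known data structures.

### 2.1 Notation

The text $T[1..n]$ is over the alphabet $[0..\sigma)$ and ends with a terminator that occurs nowhere else. We do not require the terminator to be the smallest character. We use a word RAM with multiplication and division and word size $w\ge\max(\log n,\log\sigma)$, and set $\tau=\lfloor w/\lceil\log\sigma\rceil\rfloor$. The pattern $P[1..m]$, with $1\le m\le n$, is given with $\tau$ characters per word, most significant first. We write $T[i..j)$ for $T[i..j-1]$.

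The *row* of position $p$ is its index in the suffix array $\mathrm{SA}$. We have $\mathrm{BWT}[j]=T[\mathrm{SA}[j]-1]$, reading $T[0]$ as $T[n]$. The map $\mathrm{LF}$ sends the row of $p$ to the row of $p-1$, cyclically. If $\mathrm{BWT}[j-1]=\mathrm{BWT}[j]$ then $\mathrm{LF}(j-1)=\mathrm{LF}(j)-1$.

Let $\phi(p)$ be the position in the row above that of $p$, and let $\mathrm{lcp}(p)$ be the length of the longest common prefix of their suffixes. For $p=\mathrm{SA}[1]$ we set $\phi(p)=\mathrm{SA}[n]$ and $\mathrm{lcp}(p)=0$. For a non-empty substring $X$ of $T$, let $\mathrm{first}(X)$ and $\mathrm{last}(X)$ be its occurrences with the smallest and largest rows.

### 2.2 Restating the Toehold Lemma

We call $p$ a *sample* if $T[p]$ is the first character of a run in the BWT. There are $r$ samples, and $n$ is one of them. If $p$ is not a sample and $j$ is the row of $p+1$, then $j>1$ and $\mathrm{BWT}[j-1]=\mathrm{BWT}[j]$, so $\mathrm{LF}(j-1)=\mathrm{LF}(j)-1$. This gives a familiar fact [14, 11].

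**Lemma 1.** *If $p$ is not a sample, then neither $p$ nor $p+1$ is in the first row, $T[\phi(p)]=T[p]$, $\phi(p+1)=\phi(p)+1$ and $\mathrm{lcp}(p+1)=\mathrm{lcp}(p)-1$.*

The next lemma is the argument of [1, Section 2.3], stated without BWT intervals.

**Lemma 2.** *Let $p=\mathrm{first}(X)$.*

1. *The interval $[p..p+|X|)$ contains a sample.*
2. *If $[p..p+j)$ contains no sample, then $\mathrm{first}(X[j+1..])=p+j$.*
3. *Let $X=UV$ with $U$ and $V$ non-empty. If $U$ immediately precedes position $\mathrm{first}(V)$ in $T$, then $p=\mathrm{first}(V)-|U|$. Otherwise $[p..p+|U|)$ contains a sample.*

*Proof.* Suppose $p$ is not a sample. The string $X$ does not occur at $\phi(p)$, so by Lemma 1 we have $|X|\ge2$ and $X[2..]$ does not occur at $\phi(p+1)$. The occurrences of a string occupy consecutive rows, so $\mathrm{first}(X[2..])=p+1$. Parts 1 and 2 follow by induction.

The occurrences of $UV$ are ordered like the occurrences of $V$ with which they end, which gives the first claim of part 3. The second follows from part 2. ∎

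### 2.3 Known tools

We use four published results.

- **Move structures** [19]. Suppose the domain of a permutation $\pi$ is divided into $N$ intervals, called *pieces*, on each of which $\pi(i)-i$ is constant. We can subdivide them into $O(N)$ intervals and store $O(N)$ words such that, given $i$ and its interval, we obtain $\pi(i)$ and its interval in constant time. The images of the pieces are pieces for $\pi^{-1}$.
- **Retrieval tables.** With minimal perfect hashing [12] we can map $N$ keys of $O(w)$ bits to values of $v\ge1$ bits, using $O(Nv+w)$ bits and constant query time. The answer for any other key is arbitrary.
- **Fusion trees** [10]. In linear space we can find the rank of an integer among $w^{O(1)}$ stored integers in constant time. We can also find the most significant set bit of a word in constant time.
- **Range sums** [6]. We can store $N$ weighted points in $O(N)$ words and sum the weights in any axis-parallel rectangle in $O(\log^3N)$ time.

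Following Karp and Rabin [15], we read a string $X$ as an integer in base $2^{\lceil\log\sigma\rceil}$ and call $(|X|,X\bmod q)$ its *signature*. The differences between distinct substrings of $T$ of equal length have fewer than $wn^4$ prime factors in total. We can therefore fix a prime $q$ of $O(w)$ bits for which distinct substrings of $T$ have distinct signatures.

At query time we spend $O(\lceil m/\tau\rceil)$ time computing the residues of the prefixes of $P$ that end at word boundaries, and the corresponding powers of the base. The signature of any substring of $P$ then takes constant time. Whenever we use a string as a key, we mean its signature.

Many of our procedures are correct only if $P$ occurs in $T$. We abandon any of them that produces a value out of range or exceeds its time bound, and we check the position it proposes against the text.

### 2.4 Looking up prefixes

Let $Q$ be a set of text positions, each with a value of $v=O(w)$ bits. A *lookup* takes a non-empty substring $X$ of $P$ that occurs at some position in $Q$. Among such positions, it returns the value of the one with the smallest row. In particular, if $\mathrm{first}(X)\in Q$ then it returns the value of $\mathrm{first}(X)$. This is a form of Belazzougui et al.'s weak prefix search [2], and we include a proof for completeness.

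**Lemma 3.** *We can support* slow lookups *in $O(\log^2n)$ time with $O(|Q|)$ words. For any $L=w^{O(1)}$, we can support* fast lookups *of strings of length at most $L$ in constant time with $O(|Q|(w^{1/3}\log w+v)+w)$ bits.*

*Proof.* Take the compacted trie of the suffixes starting in $Q$. The edge into a node $u$ covers a range $(a_u..b_u]$ of string depths, and the *name* of $u$ is its prefix of length $a_u+1$. The answer depends only on the edge in which $X$ ends.

For slow lookups we store the ranges, the signatures of the names and a heavy-path decomposition. On each heavy path we binary search for the deepest node whose name is a prefix of $X$. If $X$ continues below it, we binary search among its children. We visit $O(\log n)$ paths.

For fast lookups we truncate the trie at depth $L$. Let $D=\lceil w^{1/3}\rceil$ and let $c$ be a constant with $D^c>L$. For each node $u$, each $t<c$ and each of the first $D$ multiples $z$ of $D^t$ in $(a_u..b_u]$, a retrieval table maps $u$'s prefix of length $z$ to $(a_u,b_u)$. A second table maps names to answers.

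Let $z_t=D^t\lfloor|X|/D^t\rfloor$. We start with $b=0$. For $t=c-1,\dots,0$, if $z_t>b$ then we replace $(a,b)$ by the entry for $X[1..z_t]$. That entry exists, because the edge covering depth $z_t$ has $a_u\ge b\ge z_{t+1}>z_t-D^{t+1}$. After round $t$ the current range contains $z_t$, unless $z_t=0$. At the end it contains $|X|$, and we retrieve the answer for $X[1..a+1]$. ∎

### 2.5 Windows and stretches

At *scale* $s$, the *window* at position $i$ is $T[i..i+4s)$. It is *periodic* if it has a period at most $s$, and *aperiodic* otherwise. An aperiodic window differs from all other windows within distance $s$. At each scale we give the distinct windows *priorities* by ordering them uniformly at random. We will fix these choices when we build the index.

A *stretch* is an interval $[a..b]$ of length at least $4s$ such that $T[a..b]$ has smallest period $\rho\le s$, and that period extends neither left nor right. By Fine and Wilf's theorem [9], every substring of a stretch with length at least $2s$ also has smallest period $\rho$. Distinct stretches thus overlap in fewer than $2s$ positions. It follows that:

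- every periodic window lies in exactly one stretch;
- windows lying in different stretches start more than $2s$ apart;
- every position lies in at most two stretches.

For a string of length at least $2s$ with smallest period $\rho\le s$, the *root* is its lexicographically least substring of length $\rho$. The occurrences of the root are exactly $\rho$ apart, and the offset in $[0..\rho)$ of the first one is the *phase*.

## 3 Reading the text a word at a time

We can read $T$ backwards in constant time per character with a move structure for $\mathrm{LF}$. To read faster, we cut $T$ into phrases such that the permutation taking each phrase to the next still has only $O(r)$ pieces. Throughout this section the scale is $\tau$.

### 3.1 Cutting the text

A position $i$ is *eligible* if $i+6\tau-1\le n$. The *cuts* are $1$, $n$ and the eligible positions $i$ such that either

1. exactly one of the windows at $i$ and $i+1$ is periodic, or
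2. the window at $i+\tau$ has strictly lower priority than the window at every other position in $[i..i+2\tau]$.

Both conditions depend only on $T[i..i+6\tau)$. A cut of the first kind is just before the first window of a stretch or at its last window. Two cuts of the second kind are more than $\tau$ apart. Hence, whatever the priorities, any $d$ consecutive positions contain $O(1+d/\tau)$ cuts.

The *phrase* of a cut $x<n$ is $T[x..x')$, where $x'$ is the next cut, and the phrase of $n$ is $T[n]$. The eligible positions strictly between $x$ and $x'$ have windows that are all periodic or all aperiodic.

If one is periodic, then the phrase has a period at most $\tau$ apart from its first character and at most $6\tau$ final ones. We can store it in $O(1)$ words: those characters, the length, the period and the first $2\tau$ characters of the periodic part. We call the other phrases *plain* and represent them in packed form. In both cases we can read any $\tau$ consecutive characters of a phrase in constant time.

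**Lemma 4.** *The phrase containing any fixed position takes $O(1)$ words in expectation. With probability at least $3/4$, every plain phrase has length $O(\tau\log n)$.*

*Proof.* Fix an interval $I$ of $\ell$ eligible positions with aperiodic windows. Start at its middle and repeatedly move from the current position $j$ to the leftmost position of lowest priority in $[j-\tau..j+\tau]$, as long as that range is inside $I$. If we ever stay at $j$, then $j-\tau$ is a cut. So if $I$ has no cut, we make at least $\ell/(2\tau)-O(1)$ moves.

After each move we have seen at least $\tau+1$ distinct windows, and the current one has the lowest priority among them. The next range adds at most $\tau$ new windows. Conditioned on the relative order of those already seen, the probability that a new one is lower than all of them is less than $1/2$. Thus $I$ has no cut with probability $O(2^{-\ell/(2\tau)})$.

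Suppose a plain phrase containing $z$ has length at least $2\ell+12\tau+2$. Then one of $[z+1..z+\ell]$ and $[z-6\tau-\ell..z-6\tau)$ is such an interval without a cut. Summing the tail gives the first claim, and a union bound over $z$ gives the second. ∎

### 3.2 Moving between phrases

Number the cuts in order of their rows, and let $\Psi$ be the permutation that takes the number of each cut to that of the next cut in the text, cyclically. Call a cut $x\notin\{1,n\}$ *regular* if $[x..x'+6\tau)$ contains no sample.

Let $x$ be regular, $y=\phi(x)$ and $y'=y+(x'-x)$. By Lemma 1, $T[y..y'+6\tau)=T[x..x'+6\tau)$ and $\phi(x')=y'$. Therefore $y$ and $y'$ are consecutive cuts, $y$ has the same phrase as $x$, and their rows are immediately above those of $x$ and $x'$. So if we start a new piece at each irregular cut, then $\Psi$ is a translation on each piece. Moreover, the cuts in a piece have equal phrases and consecutive rows.

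Apart from position 1, every irregular cut has a phrase meeting $[p-6\tau..p]$ for some sample $p$. For each $p$ there are $O(1)$ such phrases, and all but the two outermost have length $O(\tau)$. There are thus $O(r)$ pieces and, by Lemma 4, one copy of the phrase of each takes $O(r)$ words in expectation. By Markov's inequality we can fix priorities for which the space is $O(r)$ words and all plain phrases have length $O(\tau\log n)$.

We store move structures for $\Psi$ and $\Psi^{-1}$, with each interval pointing to the phrase that the move crosses. A *cursor* consists of a cut's number, an offset in its phrase, a pointer to that phrase and an interval in one of the two move structures. It passes to the next phrase in its direction in constant time.

A cursor can also report its row when it stands at a position $z$ with an aperiodic window. In that case $z$ is a cut, is ineligible or is inside a plain phrase, so the first cut $x\ge z$ is within distance $O(\tau\log n)$. We store the first row of each piece and find the row of $x$ by binary search. We then apply $\mathrm{LF}$ $x-z$ times with a move structure. We have proved the following.

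**Lemma 5.** *For any $O(r)$ positions, called* bookmarks, *we can store $O(r)$ words such that a cursor started at a bookmark and moved repeatedly in one direction reads the next $d$ characters, packed, in $O(1+d/\tau)$ time. At a position whose window at scale $\tau$ is aperiodic, it can report the row in $O(\tau\log n)$ time.*

## 4 Locating in optimal time

Our main task is to find one occurrence of $P$ near a bookmark. Let $B=\lceil\sqrt w\rceil$, $s_k=B^k$ and $L=s_{16}$. We call $P$ *short* if $m\le L$ and *long* otherwise. Until Section 4.5 we assume that $P$ occurs in $T$.

### 4.1 Hopping to a sparse set

Let $1\le k\le15$ and work at scale $s=s_k$. For $i+5s-1\le n$, we define $\mathrm{hop}_k(i)\in[i..i+s)$ as follows.

- (a) If the window at $i$ lies in a stretch $[a..b]$, it is the position congruent to $b+1$ modulo $s$.
- (b) Otherwise, if some position in $[i..i+s)$ has a periodic window, it is the first such position.
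- (c) Otherwise it is the position whose window has the lowest priority.

Let $A_k$ be the image of $\mathrm{hop}_k$, and let $A_0=[1..n]$.

In case (a) the new window lies in the same stretch, so the positions obtained are at least $s$ apart. In case (b) we obtain the start of a stretch. In case (c) the chosen window is the lowest of $\lceil s/2\rceil$ distinct consecutive windows starting or ending with it. For a fixed position this has probability at most $4/s$. Hence, for every fixed interval $I$,
$$\mathbb E\,|A_k\cap I|=O(1+|I|/s_k).\tag{1}$$

We must compute hops from the pattern without examining every window. By an *extension* we mean finding how far a given period continues in $P$. This takes $O(\lceil m/\tau\rceil)$ time by comparing words, or $O(\log m)$ time by binary search with signatures.

**Lemma 6.** *With tables of expected size $O(r)$ words, given $1\le k\le15$ and a substring $X$ of $P$ with $|X|\ge7s_k$, we can use constant time and $O(1)$ extensions to do one of the following:*

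1. *return an offset $0\le d<2s_k$ such that $i+d\in A_k$ for every occurrence $i$ of $X$;*
2. *report that $X[s_k+1..]$ has a period at most $s_k$, and return an occurrence in $X$ of its root.*

*Proof.* For each $l$ we store a retrieval table. Its keys are the strings $T[y..y+5s_l)$ such that $y\in A_{l-1}$ is within distance $5s_l$ of a sample. The key determines which case of $\mathrm{hop}_l(y)$ applies. In case (a) we store the smallest period and the phase of the window. In the other cases we store $\mathrm{hop}_l(y)-y$, which the key also determines. By (1), the tables take $O(rB\log w+w)$ bits in expectation.

Let $i$ be any occurrence of $X$, and put $y_0=i$ and $y_l=\mathrm{hop}_l(y_{l-1})$. We compute $y_l-i$ for $l=1,\dots,k$. Since $y_{l-1}-i<s_l$, the string $Y_l=T[y_{l-1}..y_{l-1}+5s_l)$ lies inside $X$.

Suppose $Y_l$ is a key. In cases (b) and (c) the table gives the hop. In case (a) we extend the period to the right. If it reaches the end of $X$, we stop with outcome 2. Otherwise we have found the end of the stretch, and hence the hop.

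It remains to see when $Y_l$ is a key. For $l=1$ it always is, by Lemma 2(1). For $l\ge2$, let $Z=T[y_{l-2}..y_{l-1}+5s_l)$. There are two possibilities, and the previous round tells us which holds.

- The previous hop was in case (a) and its stretch covers all of $Z$. Then the current hop is in case (a) with the same stretch. We already know its end, so we do not need the table.
- Otherwise $Z$ determines the previous hop, so that hop has the same offset at $\mathrm{first}(Z)$. By Lemma 2(1), this gives an occurrence of $Y_l$ at a position of $A_{l-1}$ within distance $5s_l$ of a sample. So $Y_l$ is a key.

If we finish all $k$ rounds, we return $d=y_k-i<2s_k$. The procedure sees only $X$, so $d$ is the same for every occurrence. ∎

### 4.2 Periodic patterns

A stretch at one of the scales $s_1,\dots,s_{15}$ is *marked* if it contains a sample. There are $O(r)$ marked stretches, and we make their starting positions bookmarks.

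Suppose $m\ge4s_k$ and $P$ has smallest period $\rho\le s_k$, root $R$ and phase $o$. By Lemma 2(1), $P$ occurs in a marked stretch at scale $s_k$ with root $R$. In such a stretch, with length $\lambda$ and phase $o'$, the first position aligned with $P$ has offset $(o'-o)\bmod\rho$. The number of characters from there to the end of the stretch is
$$\lambda-o'+o-\rho\,[o>o'],$$
where $[\cdot]$ is 1 if the condition holds and 0 otherwise. A stretch maximizing this number contains $P$ at that position.

Which stretch is best depends only on the rank of $o$ among the phases $o'$. A retrieval table takes us from $k$ and $R$ to a fusion tree on these phases, of which at most $\rho\le L$ are distinct. We store a best stretch for each rank.

**Lemma 7.** *With $O(r)$ words, given $k$ and the root and phase of such a pattern, we can find in constant time an occurrence within distance $m$ of a known bookmark.*

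### 4.3 Short patterns

The *marks* are the samples and the positions immediately before marked stretches. There are $O(r)$ of them. We make them bookmarks and support fast lookups on them, with each value identifying the bookmark.

For $0\le k\le15$, let $Q_k$ consist of the positions $x\in A_k$ for which the first mark at or after $x$ is at distance less than $7s_{k+1}$. We support fast lookups on $Q_k$ with that distance as the value. By (1), $\mathbb E|Q_k|=O(rB)$, so we could not afford to store these positions. A distance takes only $O(\log w)$ bits, however, so the expected space is $O(rw^{5/6}\log w+w)$ bits, or $O(r)$ words.

Let $p=\mathrm{first}(P)$ and let $p+j$ be the first mark at or after $p$. By Lemma 2, $j<m$ and
$$\mathrm{first}(P[i+1..m])=p+i\qquad\text{for }0\le i\le j.\tag{2}$$
Let $k$ be the largest index with $7s_k\le j$, or 0 if there is none. Then $k\le15$ and $j<7s_{k+1}$. We do not know $k$, so we try all 16 values, and it is enough that the right one succeeds. If $k=0$ we use the offset $d=0$. Otherwise we apply Lemma 6 to $P$.

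Suppose we have an offset $d$. Then $d\le j$ and $p+d\in Q_k$. By (2), looking up $P[d+1..m]$ in $Q_k$ returns $j-d$, so we learn $j$. By (2) again, looking up $P[j+1..m]$ among the marks returns $p+j$, so we learn $p$.

Suppose instead that $P[s_k+1..m]$ has a period at most $s_k$. Then $[p+s_k..p+m)$ lies in a stretch $[a..b]$ at scale $s_k$. This stretch is marked, because $[p+j..p+m)$ contains a sample. If $a>p$, then $a-1$ would be a mark in $[p..p+s_k)$, contrary to the choice of $j$. So all of $P$ has that period. The occurrence of the root gives us the phase, and Lemma 7 applies.

Performing the extensions by comparing words, we obtain the following.

**Lemma 8.** *For a short pattern we can find $O(1)$ positions in $O(\lceil m/\tau\rceil)$ time, each within distance $m$ of a known bookmark, such that at least one is an occurrence.*

### 4.4 Long patterns

Let $s=s_6$. Since $s\ge w^3$ and $m>L$, we have
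$$\log^2n\le s/\tau\qquad\text{and}\qquad s^2\log n\le m/\tau.\tag{3}$$
Let $Q$ consist of the marks and the positions $y$ such that $y+2s\in A_6$ and $[y..y+5s)$ contains a sample. By (1), $\mathbb E|Q|=O(r)$. We make the positions in $Q$ bookmarks and support slow lookups on them.

We maintain $\mathrm{first}(P[i..m])$ for decreasing $i$, with a leftward cursor at that position. In a *single step* we compare $P[i-1]$ with the character before the cursor. If they agree, we move left. Otherwise $\mathrm{first}(P[i-1..m])$ is a sample by Lemma 2(3), so we look it up and restart the cursor there. We can start from $i=m$ with a lookup, since $\mathrm{first}(P[m..m])$ is a sample.

We first reach an index $e$ such that $P[e..m]$ has length at least $4s$ and no period at most $s$. To do so we compute the smallest period of the last $4s$ characters of $P$, naively in $O(s^2)$ time.

- If it exceeds $s$, we take $e=m-4s+1$ and get there by single steps.
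- Otherwise we extend the period to a maximal suffix $P[e+1..m]$. If $e=0$, we compute the root and phase naively and finish with Lemma 7.
- If the maximal suffix has $e\ge1$, then a stretch starts immediately after $\mathrm{first}(P[e..m])$. By Lemma 2(1), either that position is a sample or the stretch is marked. In both cases the position is a mark, and one lookup finds it.

Now suppose we know $\mathrm{first}(P[i..m])$ with $5s<i\le e$. We apply Lemma 6 with $k=6$ to $X=P[i-3s..m]$. Since $X[s+1..]$ contains $P[e..m]$, it has no period at most $s$, and we obtain an offset $d$. Let $i'=i-5s+d$, so that $3s<i-i'\le5s$. Every occurrence $y$ of $P[i'..m]$ contains $X$ at $y+2s-d$, and hence has $y+2s\in A_6$.

We use the cursor to compare $P[i'..i)$ with the preceding text. If they agree, the cursor arrives at $\mathrm{first}(P[i'..m])$. Otherwise Lemma 2(3) shows that $\mathrm{first}(P[i'..m])\in Q$, and we look it up.

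With extensions done by binary search, each such round takes $O(\log^2n+s/\tau)$ time, and there are $O(m/s)$ rounds. Once $i\le5s$ we finish with single steps. By (3), this yields the next lemma.

**Lemma 9.** *For a long pattern we can find in $O(m/\tau)$ time an occurrence within distance $m$ of a known bookmark. If $P$ has no period at most $s_6$, that occurrence is $\mathrm{first}(P)$.*

### 4.5 Listing the occurrences

We now drop the assumption that $P$ occurs. We check each of the $O(1)$ proposed positions by reading the text around its bookmark with Lemma 5, in $O(\lceil m/\tau\rceil)$ time. If none matches, then $P$ does not occur.

Given an occurrence $x$, we list the others as in [11, 19]. By Lemma 1, the text positions split into $r$ pieces on which both $\phi(p)-p$ and $\mathrm{lcp}(p)+p$ are constant. With a move structure for $\phi$, we repeatedly replace $x$ by $\phi(x)$ and report it, as long as $\mathrm{lcp}(x)\ge m$. We do the same in the other direction with $\phi^{-1}$, on whose pieces $\mathrm{lcp}(\phi^{-1}(p))+p$ is constant. Each occurrence costs constant time.

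To begin we need the interval of $x$ in these two move structures. For a long pattern we can afford binary search. For a short one, we store the intervals of each bookmark, and the interval of $x$ is at most $L$ intervals away. We divide the interval starts into groups of $L$ consecutive ones, keep a fusion tree for each group, and search three groups.

All the structures in this section have expected size $O(r)$ words, and their correctness and query times do not depend on the priorities at scales $s_1,\dots,s_{15}$. Fixing priorities for which the size is at most its expectation, we obtain our main result.

**Theorem 10.** *We can store any text in $O(r)$ words such that, given a packed pattern of length $m$, we can report its $occ$ occurrences in $O(\lceil m\log\sigma/w\rceil+occ)$ worst-case time.*

## 5 Counting

The number of occurrences is one more than the difference between the rows of $\mathrm{last}(P)$ and $\mathrm{first}(P)$. Reversing the order of the alphabet reverses $\mathrm{SA}$ and the BWT, so it preserves $r$ and exchanges $\mathrm{first}$ with $\mathrm{last}$. We keep our structures for both orders. We first test whether $P$ occurs, as in Section 4.5, and assume below that it does.

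### 5.1 Algorithm

For a short pattern we use only the single steps of Section 4.4, with fast lookups among the marks. Each step takes constant time, whatever the alphabet. We end fewer than $m$ positions to the left of a bookmark. Storing each bookmark's row and its interval in the move structure for $\mathrm{LF}$, we reach the row of $\mathrm{first}(P)$ in $O(m)$ time. We treat $\mathrm{last}(P)$ symmetrically.

Next suppose $P$ is long and has smallest period $\rho\le s_6$ and phase $o$. Each occurrence lies in exactly one stretch at scale $s_6$, which has the same root as $P$. If such a stretch has length $\lambda$ and phase $o'$, and $e=(o'-o)\bmod\rho$, then it contains
$$\lfloor(\lambda-e-m)/\rho\rfloor+1$$
occurrences when $\lambda\ge e+m$, and none otherwise.

There are only $O(r)$ distinct triples of root, phase and length. To see this, apply Lemma 2(1) to a stretch together with its two neighbouring characters; at most one stretch lacks a neighbour. For each root we group the triples by $(o',\lambda\bmod\rho)$ and sort each group by $\lambda$. Within a group the formula above is linear in $\lambda$. We store suffix sums of the multiplicities, and of the multiplicities times the lengths, so each group costs one binary search. The total time is $O(\rho^2\log n)$, which is $O(m/\tau)$ by (3).

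Finally, suppose $P$ is long and has no period at most $s_6$. Lemma 9 gives us $\mathrm{first}(P)$ and $\mathrm{last}(P)$. We work at scale $\tau$ and let $i$ be the first position at which $P$ has an aperiodic window. It exists because $P$ does not lie in one stretch, and we find it by testing the first window naively and performing at most one extension. Lemma 5 gives the rows of $\mathrm{first}(P)+i-1$ and $\mathrm{last}(P)+i-1$ in $O(m/\tau)$ time. If $i=1$, we are done.

If $i\ge2$, we apply $\mathrm{LF}$ to these two rows to get $j_1\le j_2$. Call the starting position of the last window of a stretch an *exit*, and its distance from the start of the stretch its *reach*. Every suffix in rows $j_1,\dots,j_2$ begins with $P[i-1..m]$, so it starts at an exit. It extends left to an occurrence of $P$ exactly when its reach is at least $i-2$, and every occurrence arises in this way.

If a stretch has two neighbouring positions, and neither they nor the stretch contain a sample, then by Lemma 1 the row above its exit holds an exit with the same reach. The exits therefore form $O(r)$ blocks of consecutive rows with equal reach. We store each block as a point (first row, reach), weighted by its size. Two binary searches handle the blocks containing $j_1$ and $j_2$, and one range sum handles those in between. This takes $O(\log^3n)=O(m/\tau)$ time and completes the proof of our second result.

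**Theorem 11.** *We can store any text in $O(r)$ words such that we can count the occurrences of a pattern of length $m$ in $O(m)$ worst-case time. If the pattern is packed and $m>\lceil\sqrt w\rceil^{16}$, the time is $O(m\log\sigma/w)$.*

### 5.2 Why short patterns are different

Theorem 10 finds an occurrence of a one-word pattern in constant time. We now show that counting them cannot be as fast, even if we charge only for reading memory cells. We embed weighted dominance counting in a text with few runs.

The use of the bit-reversal permutation follows Pătraşcu [21], and combining cell sampling [20] with tilings of several aspect ratios follows Larsen [18]. We give a full proof because our instance has fewer points than a word has bits.

Let $w$ be large, let $h$ be the largest power of 2 not exceeding $\sqrt w$, and let $W=2^{\lfloor w/2\rfloor}$. Let $\pi$ reverse the $\log h$ bits of each number in $[0..h)$. For weights $c_0,\dots,c_{h-1}\in(W..2W]$, let $T$ be
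$$U_0^{c_0}U_1^{c_1}\cdots U_{h-1}^{c_{h-1}},\qquad\text{where }U_x=\mathtt a^{x+1}\mathtt b^{\pi(x)+1}\mathtt c,$$
followed by the terminator. Then $\sigma=4$, $n\le2^w$ and $w=\Theta(\log n)$.

The *query* $(x,y)\in[0..h)^2$ is the pattern $\mathtt a^{x+1}\mathtt b^{y+1}$, which fits in a word. Its count is the total weight $c_{x'}$ of the *points* $(x',\pi(x'))$ with $x'\ge x$ and $\pi(x')\ge y$.

To bound $r$, consider the suffixes by their first character.

- Those starting with $\mathtt c$ are preceded by $\mathtt b$.
- Those starting with $\mathtt a$ are preceded by $\mathtt a$, unless they begin with some $U_x$. In that case they are preceded by $\mathtt c$, except for $T$ itself.
- Those starting with $\mathtt b$ are preceded by $\mathtt a$ if they begin with some $\mathtt b^{\pi(x)+1}\mathtt c\,U_x$, and by $\mathtt b$ otherwise. There are at most $2h$ exceptions, all starting in the last copy of some $U_x$.

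Each prefix defines one interval of rows, so $r=O(h)$.

**Theorem 12.** *Any deterministic index that uses $O(r)$ words on every text needs $\Omega(\sqrt{\log\log n})$ cell probes in the worst case to count the occurrences of a pattern that fits in one word. This holds with $\sigma=4$ and $w=\Theta(\log n)$.*

*Proof.* On the texts above the index has at most $Ch$ cells, for a constant $C\ge1$. Suppose every query probes at most $t\ge1$ cells, and set
$$\theta=\frac1{512C},\qquad\eta=\frac{\theta^t}{8t},\qquad D=\frac{128t}{\eta},\qquad g=\lceil\log(64Ct^2D^2)\rceil.$$
We assume $(8t+1)g\le\log h$ and derive a contradiction. Since $g=O(t)$ and $\log h=\Theta(\log\log n)$, this proves the theorem.

Fix the weights, and thus the cells each query probes. A cell is *popular* if more than $128th$ queries probe it. At most $h/128$ cells are popular.

The *$i$-tiling* divides $[0..h)^2$ into $h$ aligned tiles of width $2^i$ and height $h/2^i$. Each tile contains $h$ queries and, by the choice of $\pi$, exactly one point. We use the $8t$ tilings with $i=g,2g,\dots,8tg$. Tiles from two different ones share at most $h/2^g$ queries.

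An unpopular cell is *dense* in a tile if at least $\eta h$ queries in that tile probe it. It is dense in at most $D$ tiles of each tiling. A query is *bad* for a tiling if it probes an unpopular cell that is dense in its tile, and *good* otherwise.

For a query and an unpopular cell it probes, let $\nu$ be the number of tilings in which that cell is dense in that query's tile. Using $\nu\le1+\binom\nu2$, the sum of all these numbers is at most
$$th^2+Ch\,(8t)^2D^2\,h/2^g\le2th^2.$$
So some tiling has at most $h^2/4$ bad queries. In that tiling, at least $h/2$ tiles have at least $h/2$ good queries each.

Let $Z$ contain the popular cells, and each other cell independently with probability $\theta$. A query is *resolved* if all its probes are in $Z$. Consider a tile with at least $h/2$ good queries. If one of them probes only popular cells, it is resolved. Otherwise each shares an unpopular cell with fewer than $t\eta h$ queries in the tile, itself included. We can then greedily choose at least $1/(2t\eta)=4/\theta^t$ of them with pairwise disjoint sets of unpopular cells. The probability that none is resolved is at most $e^{-4}<1/32$.

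By two applications of Markov's inequality, some $Z$ has at most $h/64$ cells and resolves a query in at least $7h/16$ tiles. We discard the tiles in the last row and column, of which there are at most $2h/2^g\le h/8$. Among the rest we choose $h/16$ tiles whose column indices have equal parity and whose row indices have equal parity, and take one resolved query from each.

For the chosen query in tile $(\alpha,\beta)$, call the point in tile $(\alpha+1,\beta+1)$ its *pivot*. The query's count includes the weight of its pivot. By parity, a chosen query in tile $(\alpha',\beta')$ can include that weight only if $\alpha'\le\alpha$ and $\beta'\le\beta$. Given the other weights, the chosen counts therefore determine the pivots' weights through a triangular linear system.

We can now recover all the weights from the following:

- the set $Z$, in $Ch$ bits;
- its contents, in $hw/64$ bits;
- the tiling and the chosen queries, in $h+h^2$ bits;
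- the weights of the $15h/16$ points that are not pivots.

There are $W^h$ choices of weights, so
$$\frac h{16}\left\lfloor\frac w2\right\rfloor\le\frac{hw}{64}+Ch+h+h^2.$$
Since $h\le\sqrt w$, this is false for large $w$. ∎

The texts in this proof have $r=O(\sqrt{\log n})$. Theorem 12 rules out a general $O(\lceil m/\tau\rceil)$ bound for counting in $O(r)$ words, but we do not know the exact cost of counting for short packed patterns.
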